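\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,array,booktabs}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks[4]

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Li}{\operatorname{Li}}
\newcommand{\sm}[1]{\left(\begin{smallmatrix}#1\end{smallmatrix}\right)}

\begin{document}
\title[All modular vectors for Zagier's rank three examples]
{All Modular Vectors for Zagier's Rank Three Examples and Their Duals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Zagier listed twelve rank three examples for Nahm's problem, and Wang proved that all the listed Nahm sums are modular. We study the converse. Hakimoglu-Brown recently determined all modular vectors for Examples 1--3 and 7. We determine them for the other eight matrices, and for the inverses of the six invertible ones. For these eight matrices Zagier's table, with the two vectors added by Wang, turns out to be complete, and Zagier's duality holds in both directions wherever it is defined. No restriction is placed on the size or the denominators of the vectors, or on the level.
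\end{abstract}

\maketitle

\section{Introduction}\label{sec-intro}
Let $q=e^{2\pi i\tau}$ with $\operatorname{Im}\tau>0$, and write $(a;q)_n=\prod_{k=0}^{n-1}(1-aq^k)$. The Rogers--Ramanujan identities
\begin{align*}
\sum_{n=0}^\infty \frac{q^{n^2+bn}}{(q;q)_n}=\frac{1}{(q^{1+b};q^5)_\infty(q^{4-b};q^5)_\infty},\qquad b=0,1,
\end{align*}
show that the sum on the left is modular, up to a power of $q$, for two values of $b$. Zagier \cite{Zagier} proved that no other rational $b$ has this property. Nahm's problem \cite{Nahm} asks for such a description for all the series
\begin{align*}
f_{A,B,C}(q)=\sum_{n\in\Z_{\ge0}^r}\frac{q^{\frac12 n^\T An+n^\T B+C}}{(q;q)_{n_1}\cdots(q;q)_{n_r}},
\end{align*}
where $A$ is a rational symmetric positive definite matrix, $B\in\Q^r$ and $C\in\Q$. As in \cite{Wang}, we also allow two semi-definite matrices.

We call $(A,B,C)$ a \emph{modular triple}, and $B$ a \emph{modular vector} for $A$, if $f_{A,B,C}$ is invariant under a subgroup of finite index in $\mathrm{SL}_2(\Z)$ and is meromorphic at the cusps. Nonzero weights cannot occur, and $C$ is determined by $A$ and $B$ (see \cite{VZ} and Section \ref{sec-pre}).

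The problem was solved in rank one by Zagier \cite{Zagier}. In rank two, Vlasenko and Zwegers \cite{VZ} treated several families, and Hakimoglu-Brown \cite{HB2} gave a complete classification. In rank three, Zagier \cite[Table 3]{Zagier} found twelve examples by a computer search and proved the first three. Wang \cite{Wang} proved all twelve. He also corrected one vector in Example 6 and added one vector to each of Examples 8 and 9. We use his numbering and write $A_m$ for the matrix of Example $m$. The matrices $A_4$ and $A_5$ are singular. For the other examples, the dual vectors $A^{-1}B$ are modular for $A^{-1}$ by the work of Milas and Wang \cite{MW} and of Shi and Wang \cite{SW1,SW2}. Further rank three triples appear in \cite{CW1,CW2,SW2}.

These results do not say whether more vectors are missing from the table. The closest earlier work on that question is due to Hakimoglu-Brown \cite{HB3}. He determines all modular vectors for two infinite families of positive definite matrices, which contain Examples 1--3 and 7 and their inverses \cite[Theorem 1.2]{HB3}. For any other positive definite matrix of rank three he shows that the modular vectors lie in a computable finite set \cite[Theorem 4.1]{HB3}. Examples 6 and 8--12 belong to the finite search that is left open there, and Examples 4 and 5 are outside its scope.

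We settle these eight examples and their duals.

\begin{table}[ht]
\caption{The matrices $A_m$ and the sets $\cB_m$. Vectors are written as rows.}\label{tab}
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{cc>{\raggedright\arraybackslash}m{11cm}}
\toprule
$m$ & $A_m$ & $\cB_m$\\
\midrule
4 & $\sm{2&1&-1\\1&1&0\\-1&0&1}$ & $(0,-\frac12,-\frac12)$, $(0,0,\frac12)$, $(0,\frac12,0)$, $(1,\frac12,0)$, $(1,1,-\frac12)$, and $(s+\nu,\nu,-\nu)$ with $s\in\{0,\pm\frac12\}$, $\nu\in\Q$\\ \addlinespace
5 & $\sm{2&1&1\\1&1&0\\1&0&1}$ & $(0,0,\frac12)$, $(0,\frac12,0)$, $(1,0,\frac12)$, $(1,\frac12,0)$, $(1,\frac12,1)$, $(1,1,\frac12)$\\ \addlinespace
6 & $\sm{3&2&1\\2&2&1\\1&1&1}$ & $(l+s,l,s)$ with $l\in\{0,1\}$, $s\in\{0,\pm\frac12\}$\\ \addlinespace
8 & $\sm{4&2&1\\2&2&0\\1&0&1}$ & $(-1,-1,\frac12)$, $(0,-\frac12,\frac12)$, $(1,0,\frac12)$, $(0,0,\frac12)$, $(2,1,\frac12)$, $(0,0,0)$, $(2,1,1)$\\ \addlinespace
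9 & $\sm{6&4&2\\4&4&2\\2&2&2}$ & $(0,0,0)$, $(1,0,0)$, $(2,1,0)$, $(3,2,1)$\\ \addlinespace
10 & $\sm{4&2&2\\2&2&1\\2&1&2}$ & $(0,-\frac12,0)$, $(0,0,-\frac12)$, $(0,0,0)$, $(1,0,\frac12)$, $(1,\frac12,0)$, $(1,0,1)$, $(1,1,0)$, $(2,1,1)$\\ \addlinespace
11 & $\sm{4&2&-1\\2&2&-1\\-1&-1&1}$ & $(0,0,0)$, $(0,0,\frac12)$, $(1,0,0)$, $(2,1,-\frac12)$, $(2,1,0)$\\ \addlinespace
12 & $\sm{8&4&1\\4&3&0\\1&0&1}$ & $(0,-\frac12,\frac12)$, $(2,\frac12,\frac12)$\\ \addlinespace
\bottomrule
\end{tabular}
\end{table}

\begin{theorem}\label{thm-main}
Let $B\in\Q^3$, and let $A_m$ and $\cB_m$ be as in Table \ref{tab}.
\begin{enumerate}
\item For $m\in\{4,5,6,8,9,10,11,12\}$, the vector $B$ is modular for $A_m$ if and only if $B\in\cB_m$.
\item For $m\in\{6,8,9,10,11,12\}$, the vector $A_m^{-1}B$ is modular for $A_m^{-1}$ if and only if $B\in\cB_m$.
\end{enumerate}
\end{theorem}

The ``if'' parts are the earlier results just described. (The three lines in $\cB_4$ are the degenerate case $\alpha=h=1$ of Example 1.) Our contribution is the ``only if'' parts. Together with \cite[Theorem 1.2]{HB3}, Theorem \ref{thm-main} determines every modular triple whose matrix, or its inverse, occurs in Zagier's table, with Examples 1--3 taken in their positive definite range. In particular, the four Andrews--Gordon sums of modulus 9 are the only modular Nahm sums for their matrix $A_9$. Likewise the six sums of \cite{MW} are the only ones for the tadpole Cartan matrix $A_6^{-1}$.

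Like the classifications in \cite{Zagier,VZ,HB2,HB3} and the searches of Kanade \cite{Kanade}, our proof starts from the asymptotic expansion as $q\to1$. Its coefficients are polynomials in $B$. We characterize them by difference equations, so that each formula for a coefficient can be checked by substitution, without evaluating Gaussian integrals. The same equations transfer the result from $A$ to $A^{-1}$. It then remains to find the rational solutions of eight polynomial systems. Six yield to elimination or to a positivity argument. For Examples 4 and 6 we use reduction modulo $13$ and modulo $11$.

Section \ref{sec-pre} collects the known results that we need. Section \ref{sec-diff} contains the difference equations and the reduction of Theorem \ref{thm-main} to the eight systems. These are solved in Section \ref{sec-examples}.

\section{Preliminaries}\label{sec-pre}
Throughout, $A$ is a rational symmetric positive semi-definite $3\times3$ matrix with $u^\T Au>0$ for all nonzero $u\in\mathbb{R}_{\ge0}^3$. This includes $A_4$ and $A_5$, whose quadratic forms are $(u_1+u_2)^2+(u_1\mp u_3)^2$. The function
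\begin{align*}
\Psi(u)=\sum_{i=1}^3\Big(\frac{\pi^2}{6}-\Li_2(e^{-u_i})\Big)-\frac12u^\T Au
\end{align*}
is strictly concave on $\mathbb{R}_{\ge0}^3$ and tends to $-\infty$ quadratically. Its inward derivative on the boundary is $+\infty$. Hence it has a unique maximum, at an interior point $u^0=-\log z$, where $z\in(0,1)^3$ is the unique solution of Nahm's equations
\begin{align}\label{Nahm-eq}
1-z_i=\prod_j z_j^{A_{ij}},\qquad i=1,2,3.
\end{align}
We put
\begin{align*}
z^B=\prod_i z_i^{B_i},\qquad \xi_i=\frac{z_i}{1-z_i},\qquad H=A+\operatorname{diag}(\xi_1,\xi_2,\xi_3).
\end{align*}
The matrix $H$ is positive definite, and $-H$ is the Hessian of $\Psi$ at $u^0$.

\begin{lemma}\label{lem-asymp}
(Cf.\ \cite[Theorem 2.3]{VZ}, \cite{GZ}, \cite[Lemma 2.1]{HB3}.) There are a constant $\kappa_A>0$ and polynomials $p_k\in\mathbb{R}[B_1,B_2,B_3]$ such that, for every $B$ and as $\eps\to0^+$,
\begin{align}\label{asymp}
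\log f_{A,B,0}(e^{-\eps})\sim\frac{\Psi(u^0)}{\eps}+\log(\kappa_Az^B)+\sum_{k\ge1}p_k(B)\eps^k .
\end{align}
\end{lemma}
\begin{proof}
The references assume that $A$ is definite, so we recall the argument. For $u=\eps n$ in a compact subset of $(0,\infty)$, Euler--Maclaurin summation gives, uniformly,
\begin{align*}
\log\frac1{(q;q)_n}\sim\frac{\pi^2/6-\Li_2(e^{-u})}{\eps}+\frac12\log\frac{\eps}{2\pi(1-e^{-u})}-\frac{\eps}{24}-\sum_{j\ge2}\frac{b_j}{j!}\Li_{2-j}(e^{-u})\eps^{j-1},
\end{align*}
where the $b_j$ are the Bernoulli numbers. Comparison with an integral shows that the first term on the right is an upper bound for the left side for all $n\ge0$. So the term of the Nahm sum with $\eps n=u\in\mathbb{R}_{\ge 0}^3$ is at most $\exp(\Psi(u)/\eps-B^\T u)$. By the properties of $\Psi$, the terms with $|u-u^0|>\eps^{2/5}$ are negligible to all orders.

In the remaining terms put $u=u^0+\sqrt\eps\,Y$ and expand in $\sqrt\eps$. Each coefficient is $e^{-Y^\T HY/2}$ times a polynomial in $Y$, and Poisson summation replaces the sum by an integral. The powers $\eps^{\pm3/2}$ cancel, and odd powers of $\sqrt\eps$ vanish by parity. The vector $B$ enters only through $z^Be^{-\sqrt\eps B^\T Y}$, which gives \eqref{asymp}.
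\end{proof}

Let $\Q^{\rm ab}$ be the union of all cyclotomic fields. We call $B\in\Q^3$ \emph{admissible} for $A$ if
\begin{align}\label{adm}
p_1(B)\in\Q,\qquad p_k(B)=0\quad(k\ge2),\qquad \kappa_Az^B\in\Q^{\rm ab}.
\end{align}

\begin{lemma}\label{lem-adm}
(Cf.\ \cite{Zagier,VZ}, and \cite[Lemma 2.3]{HB3} for the last condition.) If $(A,B,C)$ is modular, then $B$ is admissible and $C=p_1(B)$.
\end{lemma}
\begin{proof}
The Fourier expansion at the cusp $0$ gives $f_{A,B,C}(e^{-\eps})=ae^{\lambda/\eps}(1+O(e^{-c/\eps}))$ with $a\ne0$ and $c>0$. By \eqref{asymp} we get $p_1(B)=C$, $p_k(B)=0$ for $k\ge2$, and $a=\kappa_Az^B$. (A nonzero weight would add a multiple of $\log\eps$, which is absent from \eqref{asymp}.)

The coefficients of $f_{A,B,C}$ at infinity are integers. By the unbounded denominators theorem \cite[Theorem 1.0.1]{CDT}, applied after multiplication by a power of the discriminant function, $f_{A,B,C}$ is invariant under a congruence subgroup. A modular function for a congruence subgroup with rational coefficients at infinity has cyclotomic coefficients at every cusp \cite[Chapter 6]{Shimura}. Thus $a\in\Q^{\rm ab}$.
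\end{proof}

We use the last condition in \eqref{adm} only in Examples 4 and 9, in the following form.

\begin{lemma}\label{lem-square}
Suppose that $0$ and $B$ are admissible for $A$. Then $z^{2B}$ is a totally positive element of $\Q(z_1,z_2,z_3)$.
\end{lemma}
\begin{proof}
The number $z^B$ is real and lies in $\Q^{\rm ab}$, so all its conjugates are real. A power of it lies in $\Q(z_1,z_2,z_3)$, so its conjugates over that field are among $\pm z^B$.
\end{proof}

Finally we record the existence results.

\begin{lemma}\label{lem-known}
Every $B\in\cB_m$ is modular for $A_m$. If $m\ge6$, then $A_m^{-1}B$ is modular for $A_m^{-1}$.
\end{lemma}

The first assertion is proved in \cite[Section 4]{Wang}. On the lines in $\cB_4$, summing over $n_2$ and $n_3$ by Euler's identity and applying the Jacobi triple product gives Zagier's evaluation
\begin{align*}
f_{A_4,(s+\nu,\nu,-\nu),0}(q)=\frac{(-q^{s+1/2};q)_\infty}{(q;q)_\infty}\sum_{n\in\Z}q^{n^2/2+\nu n}.
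\end{align*}
The second assertion is \cite[Theorem 1.2]{MW} for $m=6$. For the other $m$ it is the main result of \cite{SW2}, four cases with $m=11$ coming from \cite{SW1}.

\begin{rem}
The two vectors added by Wang are no exception. All four duals for $m=9$ are stated in the introduction of \cite{SW2}. For $m=8$, the dual of $(1,0,\frac12)$ is $(\frac12,-\frac12,0)$. Summing over $n_1$ by Euler's identity and over $n_3$ by Lebesgue's identity turns the dual sum into
\begin{align*}
(-q;q)_\infty^2\sum_{j\ge0}\frac{q^{j^2/4}(-1;q)_j(-q^{j+1};q^2)_\infty}{(q;q)_j}=\frac{(-q;q)_\infty^2}{(q;q)_\infty}\sum_{n\in\Z}q^{n^2/4}.
\end{align*}
Here the terms with $j$ even and with $j$ odd are each summed by the limiting $q$-Gauss formula.
\end{rem}

\section{Difference equations for the asymptotic coefficients}\label{sec-diff}
Let $e_1,e_2,e_3$ be the standard basis. For a function $p$ of $B$ we define
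\begin{align*}
\Delta_ip(B)=p(B+e_i)-p(B),\qquad \cL_ip(B)=\xi_i\Delta_ip(B)+p(B+Ae_i)-p(B).
\end{align*}
Write $P(B,\eps)=\sum_{k\ge1}p_k(B)\eps^k$. The next theorem is the asymptotic form of the well-known $q$-difference equations of Nahm sums.

\begin{theorem}\label{thm-rec}
For $i=1,2,3$ we have, as formal power series in $\eps$,
\begin{align}\label{master}
z_ie^{P(B+e_i,\eps)-P(B,\eps)}+(1-z_i)e^{P(B+Ae_i,\eps)-P(B,\eps)-\eps(B_i+A_{ii}/2)}=1.
\end{align}
With $\alpha_i=\xi_i(1+\xi_i)$ and $y_k=\Delta_ip_k$, the first four orders of \eqref{master} are
\begin{equation}\label{rec}
\begin{aligned}
\cL_ip_1&=B_i+\tfrac12A_{ii},\\
\cL_ip_2&=-\tfrac12\alpha_iy_1^2,\\
\cL_ip_3&=-\alpha_i\big(y_1y_2+\tfrac16(1+2\xi_i)y_1^3\big),\\
\cL_ip_4&=-\alpha_i\big(y_1y_3+\tfrac12y_2^2+\tfrac12(1+2\xi_i)y_1^2y_2+\tfrac1{24}(1+6\alpha_i)y_1^4\big).
\end{aligned}
\end{equation}
If polynomials $\tilde p_1,\dots,\tilde p_n$ satisfy \eqref{master} modulo $\eps^{n+1}$ for $i=1,2,3$, then $\tilde p_k-p_k$ is constant for $1\le k\le n$.
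\end{theorem}
\begin{proof}
Cancelling the factor $1-q^{n_i}$ and shifting $n_i$ gives
\begin{align}\label{q-diff}
f_{A,B,0}-f_{A,B+e_i,0}=q^{B_i+A_{ii}/2}f_{A,B+Ae_i,0}.
\end{align}
Divide by $f_{A,B,0}$ and use \eqref{asymp} and \eqref{Nahm-eq} to get \eqref{master}. The equation $z_ie^X+(1-z_i)e^Y=1$ is equivalent to
\begin{align*}
Y+\xi_iX=-\sum_{n\ge2}\Li_{1-n}(z_i)\frac{X^n}{n!}.
\end{align*}
This gives \eqref{rec}. It also shows that $\cL_ip_k$ is determined by the $\Delta_ip_j$ with $j<k$.

By induction it remains to show that a polynomial $p$ with $\cL_1p=\cL_2p=\cL_3p=0$ is constant. The top homogeneous part of $p$ has derivative zero in each direction $\xi_ie_i+Ae_i=He_i$. These directions form a basis, so $p$ is constant.
\end{proof}

Zagier \cite[p.\ 50]{Zagier} observed that the expansions for $A$ and $A^{-1}$ are related by $\eps\mapsto-\eps$. We need the following version of this fact.

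\begin{theorem}\label{thm-dual}
Let $A$ be positive definite. Suppose that some $B^0$ is modular for $A$ and that $A^{-1}B^0$ is modular for $A^{-1}$. If $A^{-1}B$ is modular for $A^{-1}$, then $B$ is admissible for $A$.
\end{theorem}
\begin{proof}
We mark the data of $A^{-1}$ with a star and put $B^\star=A^{-1}B$. By \eqref{Nahm-eq} we have $z_i^\star=1-z_i$ and $(z^\star)^{B^\star}=z^B$. Define $\tilde P(B^\star,\eps)=P(B,-\eps)+\frac\eps2B^\T A^{-1}B$. Then
\begin{align*}
\tilde P(B^\star+e_i,\eps)-\tilde P(B^\star,\eps)&=P(B+Ae_i,-\eps)-P(B,-\eps)+\eps(B_i+\tfrac12A_{ii}),\\
\tilde P(B^\star+A^{-1}e_i,\eps)-\tilde P(B^\star,\eps)&=P(B+e_i,-\eps)-P(B,-\eps)+\eps(B_i^\star+\tfrac12(A^{-1})_{ii}).
\end{align*}
So $\tilde P$ satisfies \eqref{master} for $A^{-1}$. By Theorem \ref{thm-rec}, the polynomials
\begin{align*}
p_1^\star(B^\star)+p_1(B)-\tfrac12B^\T A^{-1}B,\qquad p_k^\star(B^\star)-(-1)^kp_k(B)\quad(k\ge2)
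\end{align*}
are constant. Evaluating at $B^0$ and using Lemma \ref{lem-adm}, we see that the first constant is rational, that the others are zero, and that $\kappa_A/\kappa_{A^{-1}}\in\Q^{\rm ab}$. Hence the admissibility of $B^\star$ for $A^{-1}$ implies that of $B$ for $A$.
\end{proof}

By Lemmas \ref{lem-adm} and \ref{lem-known} and Theorem \ref{thm-dual}, both parts of Theorem \ref{thm-main} follow once we know that every admissible vector for $A_m$ lies in $\cB_m$.

\section{Admissible vectors for Zagier's rank three examples}\label{sec-examples}
In each example we give the solution of \eqref{Nahm-eq}, choose affine coordinates on the space of vectors $B$, and display the first few $p_k$. The sign $\doteq$ means equality up to an additive rational constant.

All these formulas are proved in the same way. Substitution shows that the displayed polynomials satisfy \eqref{rec}, so they are correct up to constants by Theorem \ref{thm-rec}. At a vector of $\cB_m$, the expression given for $p_1$ is rational and the others vanish. By Lemmas \ref{lem-adm} and \ref{lem-known}, the constants are therefore correct too. We illustrate the substitution in Example 4. We write $\varphi=(1+\sqrt5)/2$.

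\subsection{Example 4.}
Here $z=(\frac12,\frac23,\frac13)$ and $\xi=(1,2,\frac12)$.

\begin{theorem}\label{thm-4}
Every admissible vector for $A_4$ lies in $\cB_4$.
\end{theorem}
\begin{proof}
Put
\begin{align*}
g=3B_1-B_2+2B_3+\tfrac12,\qquad t=B_2+B_3+1,\qquad u=-3B_1+4B_2-5B_3-\tfrac12,
\end{align*}
and $h=(g+t)^2-3(g+t)-3$. We have
\begin{gather*}
p_1\doteq\tfrac14\big((B_1+B_3)^2+B_2^2+B_3^2\big)-\tfrac1{18}(B_2+B_3)(3B_1+B_2+B_3+1),\\
1296p_2=G_2,\qquad 17496p_3=(t-1)G_3,\qquad 839808p_4=(t-1)G_4-\tfrac95hG_2,
\end{gather*}
where
\begin{align*}
G_2&=-2g^3+3g^2+12gt-9g-12t^3+40t^2-30t-4(t-1)u^2,\\
G_3&=u^3+6tu^2-(9g^2-9t^2+6t)u-18gt+14t^2-48t,\\
G_4&=2u^4-16tu^3+4(3g^2-12gt+t^2-34t)u^2+16(3g^2-3t^2+6g-8t+12)tu\\
&\quad-36g^4-36g^3t+174g^2t-6(3t^2-7t-96)gt\\
&\quad+\tfrac15(144t^4-1171t^3+1479t^2+2439t)+\tfrac95h(6g^2+6gt-10t^2+21t-4u^2).
\end{align*}
For the check of \eqref{rec}, note that $e_1,e_2,e_3$ translate $(g,t,u)$ by $(3,0,-3)$, $(-1,1,4)$, $(2,1,-5)$, and that $Ae_1,Ae_2,Ae_3$ translate it by $(3,0,3)$, $(2,1,1)$, $(-1,1,-2)$. The differences $\Delta_ip_1$ are $(g+1)/6$, $(3t+u)/18$, $(3t-u)/9$. The second line of \eqref{rec}, for instance, amounts to
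\begin{align*}
\cL_1G_2=-36(g+1)^2,\qquad \cL_2G_2=-12(3t+u)^2,\qquad \cL_3G_2=-6(3t-u)^2.
\end{align*}

Let $B$ be admissible. If $t=1$, then $G_2=-54(s^3-s/4)$ with $s=B_1+B_3$. This gives the three lines in $\cB_4$.

Now let $t\ne1$, so that $G_2=G_3=G_4=0$. We must show that $(g,t,u)$ is one of
\begin{align}\label{five}
(0,0,0),\quad(0,\tfrac32,\tfrac32),\quad(3,\tfrac32,-\tfrac32),\quad(\tfrac32,\tfrac32,3),\quad(\tfrac32,\tfrac32,-3),
\end{align}
which are the coordinates of the five remaining vectors of $\cB_4$. Since $z^B=2^{B_2-B_1}3^{1-t}$, Lemma \ref{lem-square} gives $2(B_1-B_2)\in\Z$ and $2t\in\Z$, and hence $2g\in\Z$. As $G_3$ is monic in $u$, the point $(g,t,u)$ lies in $\Z_{13}^3$.

We solve $G_2=G_3=0$ over $\mathbb{F}_{13}$. For $t\not\equiv1$, the first equation determines $u^2$ from $(g,t)$, and the second then becomes linear in $u$. For $t\equiv1$, the first equation gives $g\equiv2,7,12$. There are 21 solutions in all. Five are the reductions of the points \eqref{five}. The other sixteen, with the values of $G_4$, are as follows.
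\begin{center}\small
\begin{tabular}{cc|cc|cc|cc}
$(g,t,u)$&$G_4$&$(g,t,u)$&$G_4$&$(g,t,u)$&$G_4$&$(g,t,u)$&$G_4$\\ \hline
$(2,1,2)$&2&$(0,4,12)$&2&$(5,7,11)$&2&$(9,10,10)$&1\\
$(12,1,8)$&12&$(8,4,1)$&2&$(11,8,11)$&7&$(0,11,2)$&2\\
$(3,2,8)$&2&$(8,4,12)$&6&$(2,9,12)$&6&$(0,11,11)$&4\\
$(4,3,0)$&10&$(7,5,0)$&2&$(5,9,3)$&6&$(7,11,1)$&10
\end{tabular}
\end{center}
None of these values is zero, so $(g,t,u)$ is congruent modulo $13$ to a point of \eqref{five}.

At the last four points of \eqref{five}, five times the Jacobian determinant of $(G_2,G_3,G_4)$ with respect to $(g,t,u)$ equals
\begin{align*}
2^8\cdot3^5\cdot11,\qquad 2^7\cdot3^6\cdot103,\qquad -2^2\cdot3^5\cdot7\cdot47,\qquad 2\cdot3^7\cdot7^3.
\end{align*}
These are $13$-adic units. By Hensel's lemma, each of the four points is the only solution in its residue class.

Finally, suppose that $(g,t,u)$ is a nonzero solution in $(13\Z_{13})^3$. Let $n$ be the least of the $13$-adic valuations of $g$, $t$ and $u^2$. Modulo $13^{n+1}$ we have
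\begin{align*}
G_3\equiv-48t,\qquad 5G_4\equiv1872t+108u^2,\qquad G_2\equiv-9g-30t+4u^2.
\end{align*}
So $13^{n+1}$ divides $t$, then $u^2$, then $g$. This contradicts the choice of $n$.
\end{proof}

\subsection{Example 5.}
Let $\eta=2\cos(2\pi/7)$, so that $\eta^3+\eta^2-2\eta-1=0$. Here $z=(\frac1\eta,\frac{\eta}{1+\eta},\frac{\eta}{1+\eta})$ and $\xi=(\eta^2+2\eta,\eta,\eta)$.

\begin{theorem}\label{thm-5}
Every admissible vector for $A_5$ lies in $\cB_5$.
\end{theorem}
\begin{proof}
Put $a=B_1$, $s=B_2+B_3-\frac12$ and $D=7(B_2-B_3)^2-\frac74$. We have
\begin{align*}
14p_1&\doteq(2a^2-4as+\tfrac32s^2-2a+\tfrac52s-\tfrac12D)\eta^2+(a^2-4as+2s^2-a+2s)\eta\\
&\quad-3a^2+10as-3s^2+4a-5s+D
\end{align*}
and $2352p_2=U\eta^2+V\eta+W$, where
\begin{align*}
U&=-56a^3+96a^2s-36as^2-8s^3+108a^2-156as+48s^2\\
&\quad-52a+56s+12(2s-3a+2)D,\\
V&=-40a^3+48a^2s-22s^3+60a^2-48as+3s^2-20a+19s+3(7-2s)D,\\
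W&=80a^3-144a^2s+60as^2+6s^3-240a^2+372as-147s^2\\
&\quad+160a-147s+3(20a-14s-23)D.
\end{align*}
Let $B$ be admissible. Then $U=V=0$, and the rationality of $p_1$ gives
\begin{align}\label{5-conic}
a^2-a=s(4a-2s-2),\qquad D=s(8a-5s-3).
\end{align}
If $s=0$, then $a\in\{0,1\}$ and $D=0$.

Let $s\ne0$, and put $x=a-1$, $y=s-1$. Reducing $V$ and $U$ by \eqref{5-conic}, we find
\begin{align*}
V=4s\big(y(58y+37)-x(104y+62)\big),\qquad U=8s\big(y(88y+97)-x(152y+146)\big).
\end{align*}
Eliminating $x$ gives $y(28y^2+121y+51)=0$. The discriminant $8929$ is not a square, so $y=0$, and then $x=0$ and $D=0$. The three points $(a,s,D)=(0,0,0),(1,0,0),(1,1,0)$ give the six vectors of $\cB_5$.
\end{proof}

\subsection{Example 6.}
Here $z=(\varphi/2,2/\varphi^2,1/\varphi)$ and $\xi=(\varphi^3,2\varphi,\varphi)$.

\begin{theorem}\label{thm-6}
Every admissible vector for $A_6$ lies in $\cB_6$.
\end{theorem}
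\begin{proof}
Put $d=B_2+B_3-B_1$, $l=B_2-4d$ and $v=2B_1-2B_2+1$. Define
\begin{align*}
K&=l^2-l+5dv,\\
Q&=15v^2-46vl+42l^2+60ld+40d^2+68v-102l+128,\\
\Phi&=5v(v-1)(v-2)-48d(5v^2-15vl+12l^2+10ld+28v-38l+48).
\end{align*}
We have
\begin{align*}
80p_1&\doteq20l^2+80ld+160d^2+60dv+5(v-1)^2-4l-4\sqrt5K,\\
-1200p_2&=24(1+5d)K+\tfrac54\Phi+\sqrt5\big((8l-60d-4)K+10dQ\big).
\end{align*}
Thus an admissible vector satisfies $K=dQ=\Phi=0$. If $d=0$, then $l\in\{0,1\}$ and $v\in\{0,1,2\}$. These are the six vectors of $\cB_6$.

It remains to show that $K=Q=\Phi=0$ has no rational solution. Homogenize the three polynomials with a variable $w$. A rational solution would give a common zero in $\mathbb{P}^3(\mathbb{F}_{11})$. The quadric $K=0$ is the image of $\mathbb{P}^1\times\mathbb{P}^1$ under
\begin{align*}
\big((a:b),(c:e)\big)\longmapsto(l:v:d:w)=(5ae:ac:-be:5ae-bc).
\end{align*}
In these parameters $Q\equiv(4a^2-2ab+7b^2)c^2-(5a^2+3ab+4b^2)e^2\pmod{11}$. This has two zeros $(c:e)$ when $a/b\in\{1,2,3,4,5,7,10,\infty\}$, and none otherwise. The resulting sixteen points and the values of $\Phi$ are as follows.
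\begin{center}\small
\begin{tabular}{cc|cc|cc|cc}
$(l,v,d,w)$&$\Phi$&$(l,v,d,w)$&$\Phi$&$(l,v,d,w)$&$\Phi$&$(l,v,d,w)$&$\Phi$\\ \hline
$(5,4,10,1)$&10&$(4,9,10,1)$&1&$(8,2,1,1)$&4&$(6,6,10,1)$&6\\
$(3,2,6,1)$&2&$(10,5,3,1)$&2&$(2,5,3,1)$&6&$(1,10,9,0)$&3\\
$(6,10,6,1)$&9&$(8,6,4,1)$&5&$(3,3,4,1)$&9&$(1,7,0,1)$&5\\
$(1,2,1,0)$&3&$(2,4,1,1)$&2&$(5,6,3,1)$&9&$(1,4,0,1)$&10
\end{tabular}
\end{center}
Since $\Phi$ vanishes at none of them, there is no common zero.
\end{proof}

\subsection{Example 8.}
Here $z=(\sqrt3/2,\,2/3,\,4-2\sqrt3)$ and $\xi=(3+2\sqrt3,\,2,\,2/\sqrt3)$.

\begin{theorem}\label{thm-8}
Every admissible vector for $A_8$ lies in $\cB_8$.
\end{theorem}
\begin{proof}
Put $c=B_3-\frac12$, $u=2B_1-B_2-3c$, $x=B_1-2B_2$ and
\begin{align*}
F(u,x)=2(u-x)(u^2+3x^2)-u^2+6ux-x^2-15u+9x.
\end{align*}
We have
\begin{align*}
36p_1&\doteq(u-x)^2+x^2+u-x+12cu-6cx+15c^2-2\sqrt3\,c(2u-3),\\
-1296p_2&=F(u,x)+12c^2(2u-2x+3)\\
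&\quad+\sqrt3\,c\big(4(2u-3)(u-x)+12x^2-4x+36c^2-9\big).
\end{align*}
Let $B$ be admissible.

(1) Suppose that $c\ne0$. Then $u=\frac32$, and the irrational part of $p_2$ gives $36c^2=9+4x-12x^2$. The rational part of $-1296p_2$ becomes $\frac16x(12x^2-112x+93)$. The quadratic factor has discriminant $8080$, which is not a square. Hence $x=0$ and $c=\pm\frac12$, so $B$ is $(2,1,1)$ or $(0,0,0)$.

(2) Suppose that $c=0$. On this plane, summing over $n_3$ gives
\begin{align*}
f_{A,B,0}(q)=(-q;q)_\infty\sum_{i,j\ge0}\frac{q^{2i^2+2ij+j^2+B_1i+B_2j}}{(q^2;q^2)_i(q;q)_j}.
\end{align*}
Hence $f_{A,B,0}-f_{A,B+2e_1,0}=q^{B_1+2}f_{A,B+4e_1+2e_2,0}$. So the restrictions of the $p_k$ to the plane satisfy \eqref{rec} for $i=2$, and also for $i=1$ with $(e_1,Ae_1,\xi_1)$ replaced by $(2e_1,4e_1+2e_2,3)$. As in Theorem \ref{thm-rec}, these two systems determine the restrictions up to constants. Substitution shows that on the plane
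\begin{align*}
8748p_3=(x-1)G(u,x),\qquad G(u,x)=2x^2-3(u^2+u-4)x+2u(u^2-9).
\end{align*}
If $x=1$, then $F=(u+1)(2u-1)(u-2)$. This gives $(-1,-1,\frac12)$, $(0,-\frac12,\frac12)$ and $(1,0,\frac12)$.

If $x\ne1$, then $F=G=0$. Reducing $F$ modulo $G$, as a polynomial in $x$, we obtain
\begin{align}\label{8-lin}
(27u^4+24u^3-200u^2-45u+402)x=2u(u-3)(9u^3+30u^2-24u-100).
\end{align}
Eliminating $x$ between \eqref{8-lin} and $G=0$ yields
\begin{align*}
u(u-3)(126u^7+771u^6+815u^5-3528u^4-9441u^3-3619u^2+8112u-2412)=0.
\end{align*}
Modulo $17$ the last factor still has degree seven and has no root, so it has no rational root. Thus $u\in\{0,3\}$, and $x=0$ by \eqref{8-lin}. This gives $(0,0,\frac12)$ and $(2,1,\frac12)$.
\end{proof}

\begin{rem}
The double sums in case (2), and those in case (2) of Example 12 below, are of the type whose modularity is classified in \cite{Unequal}. For the duals we need the statement about admissible vectors, which is why we treat these planes directly.
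\end{rem}

\subsection{Example 9.}
Let $\theta=2\cos(\pi/9)$, so that $\theta^3=3\theta+1$. Here
\begin{align*}
z=\Big(\theta-1,\ \frac{\theta(\theta+1)}{(\theta^2-1)^2},\ \frac{\theta^2-1}{\theta^2}\Big),\qquad \xi=(\theta^2+2\theta,\ \theta^2+\theta,\ \theta^2-1).
\end{align*}

\begin{theorem}\label{thm-9}
Every admissible vector for $A_9$ lies in $\cB_9$.
\end{theorem}
\begin{proof}
Put $a=B_3$, $b=B_2-B_3$ and $c=B_1-B_2$. We have $54p_1\doteq-K\theta^2+L\theta+M$, where
\begin{align*}
K&=45a^2-102ab+18ac+61b^2-26bc+7c^2+39a-35b-7c,\\
L&=15a^2-36ab+6ac+20b^2-10bc-c^2+15a-10b+c,\\
M&=138a^2-288ab+54ac+182b^2-70bc+29c^2+114a-100b-23c.
\end{align*}
Let $B$ be admissible, so that $K=L=0$. We first show that $a,b,c\in\Z$. By Lemma \ref{lem-square},
\begin{align*}
z^{2B}=\theta^{2(b-a)}(\theta+1)^{-2b}(\theta-1)^{2(c-b)}
\end{align*}
is a totally positive element of $\Q(\theta)$. The number $\theta-1$ generates the prime ideal above $3$. The cyclotomic units $\theta$ and $\theta+1$ are fundamental units, because $\Q(\theta)$ has class number one \cite[Lemma 8.1 and Theorem 8.2]{Washington}. Hence the three exponents are integers.

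At the other two real embeddings, $(\theta,\theta+1,\theta-1)$ has signs $(-,+,-)$ and $(-,-,-)$. Total positivity now gives $c-a\in\Z$ and $b\in\Z$, and we also have $2c\in\Z$. In the equation
\begin{align}\label{9-eq}
0=K-3L=(b-1)(6a+b+4c-4)+2(c-1)(5c+2),
\end{align}
the first product is therefore an integer. The second is an integer only if $c\in\Z$. So $a,b,c\in\Z$.

With $e=b-a$, the equation $28K=0$ reads
\begin{align*}
(14c-8b-18e-7)^2+24(2b^2+2be+39e^2-56e)=49.
\end{align*}
The second bracket is at least $\frac{77}2e^2-56e$, so $e\in\{0,1\}$. If $e=0$, then $|b|\le1$. If $e=1$, then $b(b+1)\le9$. The integer solutions $(a,b,c)$ are therefore
\begin{gather*}
(0,0,0),\quad(0,0,1),\quad(0,1,1),\quad(1,1,1),\\
(-1,-1,0),\quad(1,2,2),\quad(-3,-2,2),\quad(-4,-3,1).
\end{gather*}
The first row is $\cB_9$. On the second row the right side of \eqref{9-eq} equals $18$, $36$, $72$ and $108$, so these points are not admissible.
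\end{proof}

\subsection{Example 10.}
Here $z=(\sqrt5/\varphi^2,\varphi/\sqrt5,\varphi/\sqrt5)$ and $\xi=(\sqrt5\varphi^2,\varphi^2,\varphi^2)$. With a view to Example 12, we record which conditions are used.

\begin{theorem}\label{thm-10}
For $A=A_{10}$, every $B\in\Q^3$ with $p_1(B)\in\Q$ and $p_2(B)=0$ lies in $\cB_{10}$.
\end{theorem}
\begin{proof}
Put $u=2B_1-B_2-B_3-1$, $d=B_1-B_2-B_3$, $E=(B_2-B_3)^2$ and $K=5u^2+5E+6d^2+2d-5$. We have
\begin{align*}
200p_1&\doteq25u^2-40ud+50d^2+25E+40u-50d-\sqrt5K,\\
3000p_2&=d(30u^2+90E+44d^2+6d-44)-6K-\sqrt5\,u(5u^2+15E+24d^2-12d-5).
\end{align*}
The first hypothesis gives $K=0$. After we use this to eliminate $E$, the second becomes
\begin{align*}
u(5u^2-3d^2+9d-5)=0,\qquad d(30u^2+32d^2+15d-23)=0.
\end{align*}
If $d=0$, then $(u,E)=(\pm1,0)$ or $(0,1)$. Let $d\ne0$. Then $u\ne0$, because the discriminant $3169$ of $32d^2+15d-23$ is not a square. Eliminating $u^2$ gives $(2d-1)(25d-7)=0$. For $d=\frac7{25}$ we get $u^2=\frac{1697}{3125}$, which is impossible. For $d=\frac12$ we get $(u,E)=(\pm\frac12,\frac14)$. These five points $(u,d,E)$ give the eight vectors of $\cB_{10}$.
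\end{proof}

\subsection{Example 11.}
Here $z=(\sqrt3-1,\,\frac12,\,2-\sqrt3)$ and $\xi=(1+\sqrt3,\,1,\,\frac12(\sqrt3-1))$.

\begin{theorem}\label{thm-11}
Every admissible vector for $A_{11}$ lies in $\cB_{11}$.
\end{theorem}
\begin{proof}
Put $x=B_1+2B_3-1$, $w=2B_2-B_1$ and $y=w+4B_3$. We have
\begin{align*}
24p_1&\doteq4B_1^2-6B_1B_2+6B_2^2-2B_1B_3-2B_3^2+2B_2+6B_3+\sqrt3\,xy,\\
-576p_2&=x^2(3w-2y+8)+3w(w-1)(w+2)+2(y^2-4)\\
&\quad+\sqrt3\,x(2x^2+y^2+3w^2-2y-2),\\
20736p_3&=3w(3w+2+2\sqrt3x)(\sqrt3xy-\sqrt3x-x^2+2y)+2y^3-12yw\\
&\quad-3(x^2+3\sqrt3x+4)(y^2-2w)+(5\sqrt3x^3+48x^2+35\sqrt3x-8)y\\
&\quad-4(x^2-1)(x+2\sqrt3)^2.
\end{align*}
Let $B$ be admissible. The rationality of $p_1$ gives $xy=0$.

(1) Suppose that $x\ne0$. Then $y=0$, and $p_2=0$ gives $2x^2+3w^2=2$ and $w(w^2+6w+2)=0$. Hence $w=0$ and $x=\pm1$, so $B$ is $(2,1,0)$ or $(0,0,0)$.

(2) Suppose that $x=0$. The equations $p_2=p_3=0$ become
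\begin{align}\label{11-eq}
2(y^2-4)=-3w(w-1)(w+2),\qquad 9yw^2+12w+(y^2-4)(y-6)=0.
\end{align}
If $w=0$, then $y=\pm2$, so $B$ is $(0,0,\frac12)$ or $(2,1,-\frac12)$. If $w\ne0$, substituting the first equation into the second gives $(w^2-5w-2)y=6w^2+6w-4$. Eliminating $y$ from the first equation of \eqref{11-eq}, we get
\begin{align*}
w(w+1)(3w^5-30w^4+57w^3+190w^2-20w-280)=0.
\end{align*}
The quintic has no root modulo $11$, and hence no rational root. So $w=y=-1$, that is, $B=(1,0,0)$.
\end{proof}

\subsection{Example 12.}
Here $z_1=5^{1/4}/\varphi$, $z_2=\varphi/\sqrt5$ and $z_3=1/(1+z_1)$. Let $\omega=1-z_3$. Since $\omega\notin\Q(\sqrt5)$, the numbers $1,\sqrt5,\omega,\sqrt5\,\omega$ are linearly independent over $\Q$.

\begin{theorem}\label{thm-12}
Every admissible vector for $A_{12}$ lies in $\cB_{12}$.
\end{theorem}
\begin{proof}
Put $u=B_1-B_2-1$, $d=\frac12B_1-B_2$, $c=B_3-\frac12$ and $K=10u^2+12d^2+4d-20c(c+1)-\frac{15}2$. We have
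\begin{align*}
200p_1&\doteq50u^2-80ud+100d^2+80u-100d-10c(c+1)-\sqrt5K\\
&\quad-\omega c(60u+20d-120c-55)+\sqrt5\,\omega c(20u+12d-40c-25).
\end{align*}
Let $B$ be admissible.

(1) Suppose that $c\ne0$. Then $K$ and the last two brackets all vanish. The brackets give $d=\frac54$ and $u=2c+\frac12$. But then $K=20c^2+\frac{75}4>0$, a contradiction.

(2) Suppose that $c=0$. Comparing coefficients of $X^n$ in
\begin{align*}
(-Xq^{1/2};q)_\infty=(-Xq^{1/2};q^2)_\infty(-Xq^{3/2};q^2)_\infty
\end{align*}
gives
\begin{align*}
\frac{q^{n^2/2}}{(q;q)_n}=\sum_{j+k=n}\frac{q^{j^2+k^2+(k-j)/2}}{(q^2;q^2)_j(q^2;q^2)_k}.
\end{align*}
Summing over $n_3$ and inserting this identity, we obtain
\begin{align*}
f_{A_{12},B,0}(q)=(-q;q)_\infty\sum_{i,n\ge0}\frac{q^{(2i+n)^2+n^2/2+B_1i+B_2n}}{(q^2;q^2)_i(q;q)_n}=(-q;q)_\infty f_{A_{10},B',0}(q^2),
\end{align*}
where $B'=(\frac12B_1,\ \frac12B_2-\frac14,\ \frac12B_2+\frac14)$. Since $q^{1/24}(-q;q)_\infty$ is modular, $B'$ satisfies the hypotheses of Theorem \ref{thm-10}. As $B_3'-B_2'=\frac12$, it follows that $B'$ is $(0,-\frac12,0)$ or $(1,0,\frac12)$. Thus $B$ is $(0,-\frac12,\frac12)$ or $(2,\frac12,\frac12)$.
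\end{proof}

By the reduction at the end of Section \ref{sec-diff}, Theorems \ref{thm-4}--\ref{thm-12} prove Theorem \ref{thm-main}.

We close with a remark on scope. Theorem \ref{thm-main} classifies the vectors for the given matrices. It does not classify the matrices themselves. Modular matrices of rank three outside Zagier's table and its inverses are known \cite{CW1,CW2,SW2,HB3}, and the determination of all of them remains open.

\end{document}
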